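\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dy}{\,\mathrm d\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pic}{Pic}
\let\leq\leqslant
\let\geq\geqslant

\title[Points of bounded height on a blow-up]
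      {Points of bounded height on a blow-up \\
       of projective space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chambert-Loir and Tschinkel
on the height zeta function of projective space blown up along a
smooth hypersurface of a hyperplane. We also correct its domain of
holomorphy: the domain originally stated is equivalent to a zero-free
half-plane for the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The conjectures of V.~Batyrev and Yu.~Manin~\cite{BM}, completed by
E.~Peyre~\cite{Peyre}, predict from the geometry of a variety how many
rational points of bounded height it carries. In their basic form they
concern a Fano variety $X$ with an anticanonical height $H$, and they
ask for a dense open subset $U$ such that
\[
 N(U,B)=\#\{x\in U(\QQ)\,;\,H(x)\leq B\}
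 \sim\frac{\Theta(X)}{(r-1)!}\,B(\log B)^{r-1}.
\]
Here $r$ is the rank of $\Pic(X)$, and Peyre's constant $\Theta(X)$ is
an explicit rational multiple of a Tamagawa volume.

When $X$ has a large group of automorphisms, such a formula can often
be read off from the \emph{height zeta function}
$Z(U,s)=\sum_{x\in U(\QQ)}H(x)^{-s}$. This was done for flag varieties
in~\cite{FMT} and for toric varieties in~\cite{BT}. For
compactifications of vector groups, A.~Chambert-Loir and Yu.~Tschinkel
treated blow-ups of the plane in~\cite{CT1}, the varieties considered
below in~\cite{CT2}, and the general case in~\cite{CT3}. Their proofs
apply the adelic Poisson formula and then analyse the $p$-adic Fourier
transforms of the height, stratum by stratum along the boundary. A
recent preprint of R.~Takloo-Bighash, S.~Tanimoto and
Yu.~Tschinkel~\cite{TTT} obtains the leading term of $N(U,B)$ for many
more groups, by an equidistribution argument.

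This note gives a simpler proof of the main theorem of~\cite{CT2}.
As in that paper, let $n\geq3$, and let $f\in\ZZ[x_1,\dots,x_n]$ be a
form of degree $d\geq2$ whose zero locus $Z_f\subset\PP^{n-1}$ is
smooth over~$\CC$. Let $X$ be the blow-up of $\PP^n$ along $x_0=f=0$,
and let $U\simeq\GG_a^n$ be the part of $X$ above $x_0\neq0$. We use
the anticanonical height of~\cite{CT2}, recalled in
Section~\ref{sec:heights}. Put $\theta=n/(n+1)$, except that
$\theta=5/6$ when $n=3$ and $d\geq3$.

\begin{ithm}\label{thm:main}
The series $Z(U,s)$ converges for $\Re(s)>1$. The function
$h(s)=(s-1)^2Z(U,s)$ extends holomorphically to $\Re(s)>\theta$, with
polynomial growth in vertical strips, and $h(1)=\Theta(X)>0$.
\end{ithm}

\begin{icor}\label{cor:main}
For some $\delta>0$ and some real number $\Theta'$,
\[ N(U,B)=\Theta(X)\,B\log B+\Theta'B+O(B^{1-\delta}). \]
\end{icor}

The arithmetic of the height of $\bx/q$ is carried by a power of
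$\gcd(q,f(\bx))$. We expand this power as a sum over the common
divisors $v$ of $q$ and $f(\bx)$ \emph{before} doing any Fourier
analysis. The cofactor $u=q/v$ then becomes a free variable, and the
Poisson formula on $\RR^n$ leaves a single exponential sum, over the
cone $f\equiv0\pmod v$. For $v=p^k$ it is enough to save one factor
$p$ on the trivial bound, however large $k$ is, and this takes a few
lines. Thus we need no stratification of $\QQ_p^n$ and no formula for
a Fourier transform at a non-trivial character. Nor do we count points
on hyperplane sections of $Z_f$ modulo $p^k$, or study their
tangencies.

Several ingredients come from the earlier proofs: the use of Poisson
summation, integration by parts at the real place~\cite{CT1,CT3},
averaging a character over the units~\cite[Lemma~3.1]{CT2}, and the
use of Hensel's lemma and Deligne's estimate in the main
term~\cite[\S\,2]{CT2}. No lemma of those papers is assumed. The
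expansion of a gcd by Jordan's totient is classical, and our summation
formula is modelled on the Chowla--Selberg expansion of Epstein's zeta
function. A similar factorization of $q$ occurs on the universal
torsor; see~\cite{Wilsch} for the case of a conic.

The value of $\theta$ calls for an explanation, since Theorem~1
of~\cite{CT2} is stated for $\Re(s)>1-1/n$. It rests on Theorem~4.4
there, which concerns two variables with $\Re(s_0)>n$ and
$\Re(s_1)>n-1$. But the substitution $(s_0,s_1)=((n+1)s,ns)$ yields
only $\Re(s)>n/(n+1)$. Moreover, the proof of that theorem uses an
estimate for $\#Z_f(\FF_p)$ which the Weil conjectures do not provide
when $Z_f$ is a curve of positive genus. Our Theorem~\ref{thm:two} is
Theorem~4.4 of~\cite{CT2}, unchanged except in that case. So we obtain
the whole domain that the argument of~\cite{CT2} establishes. We do
not prove the larger printed half-plane unconditionally, and our
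formula shows exactly what it would take.

\begin{ithm}\label{thm:equiv}
For each $n\geq3$, the following are equivalent:
\begin{enumerate}
\item[(i)] for every $f$ as above in $n$ variables (of degree $2$, if
$n=3$), the function $h$ extends holomorphically to $\Re(s)>1-1/n$;
\item[(ii)] the Riemann zeta function has no zero with real part
$>1-1/n$.
\end{enumerate}
\end{ithm}

The preprint~\cite{QRH} asserts that $\zeta$ has no zero with real
part $>7/8$. Granting this, the printed half-plane follows for all
$n\geq8$. For $n\leq7$, assertion~(ii) is open as far as we know
(see~\cite{Liu} for a slight improvement on $7/8$). The exception made
for curves of positive genus is tied in the same way to the Riemann
hypothesis for their $L$-functions (Proposition~\ref{prop:curve}).
These complements occupy Section~\ref{sec:domain}, which is not used
in the proof of Theorem~\ref{thm:main}.

\section{Heights, Poisson summation}\label{sec:heights}

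We write $\bs=(s_0,s_1)\in\CC^2$, $\sigma_i=\Re(s_i)$ and
$e(t)=\exp(2\pi it)$, and we put
\[
 \Omega=\{\sigma_0>n,\ \sigma_1>n-1\},\qquad
 \Omega'=\{\sigma_0>n-1,\ \sigma_1>n-1\}.
\]
Constants may depend on $f$. All bounds are uniform as long as
$(\sigma_0,\sigma_1)$ stays in a compact subset of the range under
consideration.

The boundary $X\setminus U$ consists of the strict transform $D_0$ of
the hyperplane $x_0=0$ and the exceptional divisor $D_1$. By the
standard theory of blow-ups, their classes form a basis of
$\Pic(X_\CC)$ and generate the effective cone, and the form
$\mathrm dy_1\wedge\dots\wedge\mathrm dy_n$ on $U$ has divisor
$-(n+1)D_0-nD_1$. For $p\leq\infty$, the local heights
that~\cite{CT2} attaches to $D_0$ and $D_1$ at $\by\in\QQ_p^n$ are
\[
 H_{0,p}=\max\bigl(1,\abs{f(\by)}_p\,\rho_p^{1-d}\bigr),\qquad
 H_{1,p}=\rho_p/H_{0,p},
\]
where $\rho_p=\max(1,\abs{y_1}_p,\dots,\abs{y_n}_p)$, and where both
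maxima are to be read as Euclidean norms if $p=\infty$. Set
\[
 H_p(\bs;\by)=H_{0,p}^{s_0}H_{1,p}^{s_1},\qquad
 Z(\bs)=\sum_{\by\in\QQ^n}\ \prod_{p\leq\infty}H_p(\bs;\by)^{-1}.
\]
Then $Z(U,s)=Z((n+1)s,ns)$. At the real place we abbreviate
\[
 \rho=(1+\norm\by^2)^{1/2},\qquad
 A=H_{0,\infty}=(1+f^2\rho^{2-2d})^{1/2},
\]
\[
 W_\bs=H_\infty(\bs;\cdot)^{-1}=\rho^{-s_1}A^{s_1-s_0}.
\]
If $\by=\bx/q$ in lowest terms and $p<\infty$, then
$\rho_p=\abs q_p^{-1}$ and
$H_{1,p}^{-1}=\max(\abs q_p,\abs{f(\bx)}_p)$. Therefore
\begin{equation}\label{eq:Z}
 Z(\bs)=\sum_{\substack{q\geq1,\ \bx\in\ZZ^n\\ \gcd(q,\bx)=1}}
 q^{-s_0}\gcd(q,f(\bx))^{s_0-s_1}\,W_\bs(\bx/q).
\end{equation}

Let $\hat W_\bs(\xi)=\int_{\RR^n}W_\bs(\by)e(-\xi\cdot\by)\dy$ and
$I(\bs)=\hat W_\bs(0)$.

\begin{lem}\label{lem:real}
For $\bs\in\Omega$, the function $W_\bs$ and all its derivatives are
integrable, and $I(\bs)$ is holomorphic and $O(1)$. For $\xi\neq0$,
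the function $\bs\mapsto\hat W_\bs(\xi)$ extends holomorphically to
$\Omega'$, where
\[ \hat W_\bs(\xi)\ll(1+\norm\bs)^{2n}\norm\xi^{-2n}. \]
\end{lem}

\begin{proof}
Note that $1\leq A\ll\rho$. For $\bs\in\Omega$, choose $0<\eps<1$ with
$\sigma_0\geq n+\eps$ and $\sigma_1\geq n-1+2\eps$. If $\by=r\omega$
with $r\geq1$ and $\norm\omega=1$, then $A\gg r\abs{f(\omega)}$, so
\[
 \abs{W_\bs}=A^{-\sigma_0}(\rho/A)^{-\sigma_1}
 \ll\rho^{1-n-2\eps}A^{\eps-1}
 \ll r^{-n-\eps}\abs{f(\omega)}^{\eps-1}.
\]
At a zero of $f$ on the unit sphere, $\nabla f$ is non-zero and, by
Euler's identity, tangent to the sphere. Hence $\abs f^{\eps-1}$ is
integrable on the sphere. This proves the integrability of $W_\bs$ and
the assertions on~$I$.

The functions $\rho$ and $f\rho^{1-d}$ are the values at $(1,\by)$ of
smooth functions on $\RR^{n+1}\setminus\{0\}$ that are homogeneous of
degree~$1$. Their derivatives of positive order are therefore bounded.
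By the chain rule, those of $\log\rho$ and $\log A$ are $O(1/A)$.
Thus, for every multi-index $\alpha\neq0$,
\[
 \partial^\alpha W_\bs\ll(1+\norm\bs)^{\abs\alpha}\abs{W_\bs}/A
 =(1+\norm\bs)^{\abs\alpha}\abs{W_{(s_0+1,s_1)}},
\]
which is integrable for $\bs\in\Omega'$. It remains to write
$\hat W_\bs(\xi)$ as $(-4\pi^2\norm\xi^2)^{-n}$ times the Fourier
transform of $\Delta^nW_\bs$.
\end{proof}

For $v\geq1$ and $\ba\in\ZZ^n$, define
\begin{gather*}
 C_v=\{\bx\in(\ZZ/v\ZZ)^n\,;\,\gcd(\bx,v)=1,\ f(\bx)=0\},\qquad
 E_v(\ba)=\sum_{\bx\in C_v}e\Bigl(\frac{\ba\cdot\bx}v\Bigr),\\
 c(v)=v^{-s_1}\prod_{p\mid v}\frac{1-p^{s_1-s_0}}{1-p^{-s_0}},\qquad
 F_\ba(\bs)=\sum_{v\geq1}c(v)E_v(\ba).
\end{gather*}
For coprime $v$ and $v'$, the map $(\bx,\bx')\mapsto v'\bx+v\bx'$ is a
bijection from $C_v\times C_{v'}$ to $C_{vv'}$. So $E_v(\ba)$ is
multiplicative in $v$, as is $c(v)$. If
$\sigma_0,\sigma_1\geq n-1+\eps$ and $k\geq1$, then
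\begin{equation}\label{eq:c}
 c(p^k)=p^{-(k-1)s_1}\,\frac{p^{-s_1}-p^{-s_0}}{1-p^{-s_0}}
 \ll p^{-k(n-1+\eps)}.
\end{equation}

\begin{prop}\label{prop:poisson}
Suppose that $\sigma_0>n+1$, that $\sigma_1>n$, and that $F_0(\bs)$
converges absolutely. Then so does $Z(\bs)$, and
\[
 \zeta(s_0)Z(\bs)=\sum_{\ba\in\ZZ^n}F_\ba(\bs)
 \sum_{u\geq1}u^{n-s_0}\,\hat W_\bs(u\ba).
\]
\end{prop}

\begin{proof}
Jordan's totient $J(v)=v^{s_0-s_1}\prod_{p\mid v}(1-p^{s_1-s_0})$
satisfies
\begin{equation}\label{eq:jordan}
 \gcd(q,f(\bx))^{s_0-s_1}=\sum_{v\mid q,\ v\mid f(\bx)}J(v).
\end{equation}
Insert this in~\eqref{eq:Z}. The coefficient of $J(v)$ is the sum of
$q^{-s_0}W_\bs(\bx/q)$ over the primitive vectors of
\[
 \Lambda_v=\{(q,\bx)\,;\,q\geq1,\ v\mid q,\ (\bx\bmod v)\in C_v\}.
\]
Multiplying these by the integers $m\geq1$ prime to $v$ gives each
element of $\Lambda_v$ exactly once, and multiplies the summand by
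$m^{-s_0}$. Dropping primitivity thus multiplies the sum by
$\zeta(s_0)\prod_{p\mid v}(1-p^{-s_0})$. Writing $q=uv$, we get
\[
 \zeta(s_0)Z(\bs)=\sum_{u,v\geq1}c(v)\,u^{-s_0}
 \sum_{\substack{\bx\in\ZZ^n\\ (\bx\bmod v)\in C_v}}
 W_\bs\Bigl(\frac\bx{uv}\Bigr).
\]
The Poisson formula holds for any smooth function that is integrable
together with all its derivatives. Applied to each class modulo $v$,
it shows that the inner sum is
$u^n\sum_\ba E_v(\ba)\hat W_\bs(u\ba)$, as required.

By Lemma~\ref{lem:real}, this last series is $O(u^n\#C_v)$, even with
absolute values. Since $\abs{W_\bs}=W_{(\sigma_0,\sigma_1)}$, the same
is true of the sum over~$\bx$. Also $J(v)v^{-s_0}\ll\abs{c(v)}$. Hence
all the series above are dominated by a multiple of
$\sum_uu^{n-\sigma_0}\sum_v\abs{c(v)}\,\#C_v<\infty$, which justifies
the rearrangements.
\end{proof}

\section{The Dirichlet series at the trivial character}

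Let $S$ be the finite set of primes modulo which $f$ does not define a
smooth hypersurface. Recall that a non-zero polynomial of degree $d$
in $m$ variables has at most $dp^{m-1}$ zeros in $\FF_p^m$.

\begin{lem}\label{lem:hensel}
If $p\notin S$, each element of $C_p$ has $p^{(k-1)(n-1)}$ lifts to
$C_{p^k}$. For all $p$ and $k$, one has $\#C_{p^k}\ll p^{k(n-1)}$.
\end{lem}

\begin{proof}
The first assertion is Hensel's lemma. It implies the second for
$p\notin S$, since $\#C_p\leq dp^{n-1}$. Let $p\in S$. As $\nabla f$
has no zero in $\QQ_p^n\setminus\{0\}$, the compact set
$\ZZ_p^n\setminus p\ZZ_p^n$ is covered by finitely many compact open
charts in which $f$ is a coordinate. Its subset where $p^k\mid f$
therefore has volume $O(p^{-k})$, and this volume is
$p^{-kn}\#C_{p^k}$.
\end{proof}

By~\eqref{eq:c}, it follows that $F_0(\bs)$ converges absolutely for
$\sigma_0,\sigma_1>n$, and that each of its Euler factors $F_{0,p}$ is
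holomorphic and $O(1)$ on~$\Omega'$.

Put $\tau_p=p^{1-n}\#C_p=p^{1-n}(p-1)\,\#Z_f(\FF_p)$. Deligne's
theorem~\cite[Th\'eor\`eme~8.1]{Deligne} states that, for $p\notin S$,
\[ \#Z_f(\FF_p)=\#\PP^{n-2}(\FF_p)+O(p^{(n-2)/2}). \]
For a conic there is no error term. Hence
\begin{equation}\label{eq:tau}
 \tau_p=1+O(p^{\eta-1}),\qquad
 \eta=\begin{cases}
  1/2&\text{if $n=3$ and $d\geq3$,}\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{prop}\label{prop:trivial}
One has
\[ F_0(\bs)=\frac{\zeta(s_1-n+1)}{\zeta(s_0-n+1)}\,G(\bs), \]
where the Euler product $G=\prod_pG_p$ is absolutely convergent,
holomorphic and $O(1)$ for $\sigma_0,\sigma_1>n-1+\eta$.
\end{prop}

\begin{proof}
Put $z_i=p^{n-1-s_i}$ and $G_p=F_{0,p}\,(1-z_1)/(1-z_0)$. For
$p\notin S$ we have $\#C_{p^k}=\tau_pp^{k(n-1)}$. Summing a geometric
series gives
\[
 F_{0,p}=1+\frac{\tau_p}{1-p^{-s_0}}\cdot\frac{z_1-z_0}{1-z_1},
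\]
that is,
\begin{equation}\label{eq:Gp}
 G_p=1+\Bigl(\frac{\tau_p}{1-p^{-s_0}}-1\Bigr)\frac{z_1-z_0}{1-z_0}.
\end{equation}
By~\eqref{eq:tau}, this is $1+O(p^{-1-\eps})$ when
$\sigma_0,\sigma_1\geq n-1+\eta+\eps$.
\end{proof}

\section{The Dirichlet series at a non-trivial character}

\begin{lem}\label{lem:saving}
If $p\nmid\ba$, then $E_{p^k}(\ba)\ll p^{k(n-1)-1}$ for all $k\geq1$.
\end{lem}

\begin{proof}
Since $S$ is finite, Lemma~\ref{lem:hensel} lets us assume that
$p\notin S$. The set $C_{p^k}$ is stable under the units $t$ modulo
$p^k$, so we may replace $e(\ba\cdot\bx/p^k)$ by the mean over $t$ of
$e(t\,\ba\cdot\bx/p^k)$. If $p\nmid\ba\cdot\bx$, this is the mean of
the primitive $p^k$-th roots of unity, which is $-1/(p-1)$ or~$0$.
Such $\bx$ contribute at most $\#C_{p^k}/(p-1)$.

The other $\bx$ reduce modulo $p$ to zeros of $f$ on the hyperplane
$\ba\cdot\bx=0$. The restriction of $f$ to this hyperplane is a
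non-zero polynomial, because a smooth projective hypersurface of
positive dimension is irreducible and $d\geq2$. So there are at most
$dp^{n-2}\cdot p^{(k-1)(n-1)}=dp^{k(n-1)-1}$ such~$\bx$.
\end{proof}

\begin{prop}\label{prop:nontrivial}
For $\ba\neq0$, the series $F_\ba(\bs)$ is holomorphic on $\Omega'$
and is $O(\norm\ba)$ there.
\end{prop}

\begin{proof}
Let $\sigma_0,\sigma_1\geq n-1+\eps$. By~\eqref{eq:c} and
Lemmas~\ref{lem:hensel} and~\ref{lem:saving}, there is a constant
$\kappa$ such that
\begin{align*}
 \sum_v\abs{c(v)E_v(\ba)}
 &\leq\prod_{p\mid\ba}(1+\kappa p^{-\eps})
      \prod_{p\nmid\ba}(1+\kappa p^{-1-\eps})\\
 &\leq\Bigl(\prod_{p\mid\ba}p\Bigr)\prod_p(1+\kappa p^{-1-\eps})
 \ll\norm\ba.\qedhere
\end{align*}
\end{proof}

\section{The height zeta function}

\begin{thm}\label{thm:two}
The series $Z(\bs)$ converges absolutely for $\sigma_0>n+1$,
$\sigma_1>n$. The function
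\[ g(\bs)=(s_0-n-1)(s_1-n)Z(\bs) \]
extends holomorphically to $\sigma_0>n$, $\sigma_1>n-1+\eta$, with
polynomial growth in vertical strips. Its value at $(n+1,n)$ is the
Tamagawa number $\tau(X)$, which is positive.
\end{thm}

\begin{proof}
Propositions~\ref{prop:poisson} and~\ref{prop:trivial} give the
convergence and the identity
\begin{equation}\label{eq:main}
 \zeta(s_0)Z(\bs)
 =\frac{\zeta(s_0-n)\,\zeta(s_1-n+1)}{\zeta(s_0-n+1)}\,I(\bs)G(\bs)
 +R(\bs),
\end{equation}
where $R$ collects the terms with $\ba\neq0$. By Lemma~\ref{lem:real}
and Proposition~\ref{prop:nontrivial}, the series $R$ is dominated on
$\Omega'$ by a multiple of
\[
 (1+\norm\bs)^{2n}\sum_{u\geq1}u^{-n-\sigma_0}
 \sum_{\ba\neq0}\norm\ba^{1-2n}\ll(1+\norm\bs)^{2n}.
\]
So $R$ is holomorphic on $\Omega'$, with polynomial growth. For
$\sigma_0>n$, both $1/\zeta(s_0)$ and $1/\zeta(s_0-n+1)$ are
holomorphic and $O(1)$. As $(w-1)\zeta(w)$ is entire and grows
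polynomially in vertical strips, the continuation and growth of $g$
follow. We also get
\begin{equation}\label{eq:value}
 g(n+1,n)=I(n+1,n)\prod_p(1-p^{-1})(1-p^{-n-1})F_{0,p}(n+1,n).
\end{equation}

It remains to recognize this number. Peyre's local measure on
$X(\QQ_p)$ is $H_p((n+1,n);\by)^{-1}\dy$ on $U(\QQ_p)$, and gives no
mass to the boundary. Call its total mass $\omega_p$. The Galois group
acts trivially on the geometric Picard group $\ZZ^2$, and $X(\QQ)$ is
dense in the adelic points by weak approximation on~$U$. So, by
definition, $\tau(X)=\omega_\infty\prod_p(1-p^{-1})^2\omega_p$, and
$\omega_\infty=I(n+1,n)$. For $p<\infty$, summing over the cosets of
$\ZZ_p^n$ gives, at $\bs=(n+1,n)$,
\[
 \omega_p=\sum_{k\geq0}p^{-ks_0}
 \sum_{\substack{\bx\bmod p^k\\ \gcd(\bx,p^k)=1}}
 \gcd(p^k,f(\bx))^{s_0-s_1}.
\]
Insert~\eqref{eq:jordan} once more. The divisor $v=1$ contributes
$(1-p^{-s_0})/(1-p^{n-s_0})$, and $v=p^j$ with $j\geq1$ contributes
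\[
 J(p^j)\sum_{k\geq j}p^{-ks_0}p^{n(k-j)}\,\#C_{p^j}
 =\frac{1-p^{-s_0}}{1-p^{n-s_0}}\,c(p^j)\,\#C_{p^j}.
\]
Hence $(1-p^{-1})\omega_p=(1-p^{-n-1})F_{0,p}(n+1,n)$, and
\eqref{eq:value} equals $\tau(X)$. It is positive, being an absolutely
convergent product of positive factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}]
We have
\[ h(s)=\frac{g((n+1)s,ns)}{n(n+1)},\qquad
   \theta=\max\Bigl(\frac n{n+1},\frac{n-1+\eta}n\Bigr). \]
The factor of Peyre's constant attached to the effective cone is
$\int_{\RR_+^2}\exp(-(n+1)t_0-nt_1)\,\mathrm dt_0\,\mathrm dt_1
=1/(n(n+1))$, and its cohomological factor is~$1$. Thus
$h(1)=\Theta(X)$, and the theorem is proved.

The corollary follows from the usual Tauberian
theorem~\cite[Appendix~A]{CTfib}. It states that if
$\sum\lambda_j^{-s}$, with $\lambda_j>0$, converges for $\Re(s)>1$ to
$h(s)/(s-1)^2$, where $h(1)>0$ and $h$ is holomorphic of polynomial
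growth in a strip around $\Re(s)=1$, then
$\#\{j\,;\,\lambda_j\leq B\}=h(1)B\log B+\Theta'B+O(B^{1-\delta})$ for
some $\Theta'$ and some $\delta>0$.
\end{proof}

\section{The domain of holomorphy}\label{sec:domain}

The term $R$ in~\eqref{eq:main} is holomorphic on $\Omega'$, which
contains $((n+1)s,ns)$ whenever $\Re(s)>1-1/n$. Any obstruction to the
domains printed in~\cite{CT2} must therefore come from the explicit
term. We shall use Dirichlet's integral
\begin{equation}\label{eq:dirichlet}
 \int_{\RR^n}\rho^{-2b}\prod_i\abs{y_i}^{2a_i-1}\dy
 =\frac{\Gamma(b-\sum a_i)\prod\Gamma(a_i)}{\Gamma(b)}\neq0,
\end{equation}
valid when the $a_i$ and $b-\sum a_i$ have positive real parts.

\begin{lem}\label{lem:Istar}
The function $I^*(\bs)=(s_0-n)I(\bs)$ extends holomorphically to
$\Omega'$, where
\[
 I^*(\bs)=\int_{\RR^n}W_\bs\,\Bigl(\frac{s_1}{\rho^2}
 +(s_0-s_1)\Bigl(\frac1{A^2}
 -\frac{(d-1)(1-A^{-2})}{\rho^2}\Bigr)\Bigr)\dy.
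\]
\end{lem}

\begin{proof}
One computes
\[
 \by\cdot\nabla\log\rho=1-\rho^{-2},\qquad
 \by\cdot\nabla\log A=(1-A^{-2})\bigl(1+(d-1)\rho^{-2}\bigr).
\]
So the integrand is $s_0W_\bs+\by\cdot\nabla W_\bs$, and integration
by parts gives the formula on~$\Omega$. The integrand is also
$O(\norm\bs\,\abs{W_{(s_0+2,s_1)}})$, so the integral is holomorphic
on $\Omega'$ by Lemma~\ref{lem:real}.
\end{proof}

Let $Q=x_3x_4+x_5x_6+\cdots$, the last term being $x_{n-1}x_n$ if $n$
is even and $x_n^2$ if $n$ is odd. For integers $N\geq1$, consider the
quadratic forms
\[ f_N=x_1(x_2+Nx_3)+Q(x_3,\dots,x_n). \]
They are equivalent over $\ZZ$ to $x_1x_2+Q$, so $S$ is empty for each
of them.

\begin{lem}\label{lem:quadrics}
Let $1-1/n<\Re(s)<1$ and $\bs=((n+1)s,ns)$. If $f=f_N$ with $N$ large
enough, then $G(\bs)\neq0$ and $I^*(\bs)\neq0$.
\end{lem}

\begin{proof}
Put $\gamma=p^{1-n}$. Counting the zeros of a split quadratic form
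gives $\tau_p=1-\gamma+\beta$, where $\beta=0$ for odd $n$ and
$\beta=(p-1)p^{-n/2}$ for even~$n$. By~\eqref{eq:Gp},
\[
 (1-z_0)(1-p^{-s_0})\,G_p
 =1+(\beta-\gamma)z_1-z_0(1+\beta-\gamma z_1).
\]
Here $\abs{z_1}<1$ and $\abs{z_0}<p^{-1+1/n}$. For odd $n$, the right
side is $(1-z_0)(1-\gamma z_1)\neq0$. For even $n$, we have
$\gamma\leq\beta\leq1/4$ and $\abs{z_0}<2^{-3/4}<3/5$, so its modulus
is at least $1-\beta+\gamma-\frac35(1+\beta+\gamma)>0$. Thus
$G(\bs)\neq0$.

Next, Lemma~\ref{lem:Istar} gives $I^*(\bs)=s\,((n-1)I_1+I_2)$, where
\[
 I_1=\int\rho^{-ns-2}A^{-s}\dy,\qquad
 I_2=\int\rho^{-ns}(1+\rho^{-2})A^{-s-2}\dy.
\]
Put $\sigma=\Re(s)$, and fix $\lambda$ with
$\max(\sigma,n-n\sigma)<\lambda<1$. Let
$\phi_N=f_N/N=y_1(y_3+y_2/N)+Q/N$. Integrating first in $y_1$ and then
in $y_3$ shows that the integral of $\abs{\phi_N}^{-\lambda}$ over
$[-1,1]^n$ is bounded independently of~$N$. By homogeneity, so is its
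integral over the unit sphere. In polar coordinates we have
$A\geq Nr^2\abs{\phi_N(\omega)}/\rho$. Since
$A^{-\sigma-2}\leq A^{-\lambda}$, it follows that
\[
 I_2\ll N^{-\lambda}\int_0^\infty
 \rho^{\lambda-n\sigma}r^{n-1-2\lambda}\,\mathrm dr\ll N^{-\lambda},
\]
and so $N^sI_2\to0$.

The integrand of $N^sI_1$ tends almost everywhere to
$\rho^{-(n-1)s-2}\abs{y_1y_3}^{-s}$. It is bounded by
$\abs{\phi_N(\omega)}^{-\sigma}$ times the density of the finite
measure $\mu=\rho^{-(n-1)\sigma-2}r^{-2\sigma}\dy$. The functions
$\abs{\phi_N(\omega)}^{-\sigma}$ are bounded in
$L^{\lambda/\sigma}(\mu)$, hence uniformly integrable. By Vitali's
convergence theorem, $N^sI_1$ tends to
$\int\rho^{-(n-1)s-2}\abs{y_1y_3}^{-s}\dy$, which is non-zero
by~\eqref{eq:dirichlet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The forms in~(i) are those with $\eta=0$. Put $\bs=((n+1)s,ns)$ and
$w=(n+1)s-n+1$. Then $\Re(s)>1-1/n$ if and only if $\Re(w)>1-1/n$. In
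this half-plane, by~\eqref{eq:main}, $Z(U,s)$ differs by a holomorphic
function from
\begin{equation}\label{eq:polar}
 \frac{\zeta(w-1)\,\zeta(ns-n+1)}{(w-1)\,\zeta(w)}\cdot
 \frac{I^*(\bs)\,G(\bs)}{\zeta((n+1)s)}.
\end{equation}
The second factor is holomorphic. The only pole of the numerator of
the first is the double pole at $s=1$. So (ii) implies~(i).

Suppose that (ii) fails. Among the zeros of $\zeta$ with real part
$>1-1/n$, choose $w$ with $\abs{\Im(w)}$ minimal, and let $s$
correspond to~$w$. Then $\Im(w)\neq0$ and $\Re(w)<1$, so $\Re(s)<1$.
As $-1<\Re(w-1)<0$, we have $\zeta(w-1)\neq0$. The number
\[ w'=1-(ns-n+1)=\frac n{n+1}\,(2-w) \]
satisfies $1-1/n<\Re(w')<1$ and $\abs{\Im(w')}<\abs{\Im(w)}$. It is
therefore not a zero of $\zeta$, and by the functional equation
neither is $ns-n+1$. By Lemma~\ref{lem:quadrics}, the
function~\eqref{eq:polar} has a pole at $s$ when $f=f_N$ and $N$ is
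large. So (i) fails.
\end{proof}

Finally, let $n=3$ and $d\geq3$. For $p\notin S$, Weil's theorem gives
$\#Z_f(\FF_p)=p+1-a_p$, where $a_p$ is the sum of the $(d-1)(d-2)$
Frobenius eigenvalues $\alpha_{p,j}$, each of modulus $\sqrt p$. Put
$L_p(w)=\prod_j(1-\alpha_{p,j}p^{-w})^{-1}$ for $p\notin S$, and
$L_p=1$ for $p\in S$. The $L$-function $L=\prod_pL_p$ of the curve
converges for $\Re(w)>3/2$, and its critical line is $\Re(w)=1$.

\begin{prop}\label{prop:curve}
For $n=3$ and $d\geq3$, the function $g$ extends holomorphically to
$\Omega$ if and only if $\Phi(t)=(t-1)\zeta(t)/L(1+t)$ extends
holomorphically to $\Re(t)>0$.
\end{prop}

The condition requires $L$ to continue meromorphically to the right of
its critical line, with no zero $1+t$ there unless $\zeta(t)=0$. Up to
such coincidences, this is the Riemann hypothesis for~$L$.

\begin{proof}
Put $t=s_1-2$. On $\Omega$, formula~\eqref{eq:Gp} gives
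$G_p=1-a_pp^{-1-t}+O(p^{-3/2})$, while
$L_p(1+t)^{-1}=1-a_pp^{-1-t}+O(p^{-1-2\Re(t)})$. So
$K(\bs)=\prod_pG_p(\bs)L_p(1+t)$ converges absolutely and locally
uniformly on~$\Omega$. By~\eqref{eq:main}, the function
$g(\bs)-M(\bs)\Phi(t)$ extends holomorphically to $\Omega$, where
\[
 M(\bs)=\frac{(s_0-4)\,\zeta(s_0-3)}{\zeta(s_0)\,\zeta(s_0-2)}\,
 I(\bs)K(\bs).
\]
As $M$ is holomorphic on $\Omega$, the condition is sufficient.

For the converse, it is enough to find, for each $s_1$ with
$\sigma_1>2$, some $s_0$ with $\sigma_0>3$ and $M(\bs)\neq0$. Indeed,
fixing this $s_0$ and dividing by $M$ then continues $\Phi$
meromorphically to $\Re(t)>0$, with no pole at $s_1-2$. Now $I^*$ and
each $G_p$ are holomorphic in $s_0$ for $\sigma_0>2$. They do not
vanish at $s_0=s_1$, where $G_p=1$ and
$I^*=s_1\int\rho^{-s_1-2}\dy\neq0$ by~\eqref{eq:dirichlet}. So each of
them has only countably many zeros in $s_0$, and the same is true
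of~$M$.
\end{proof}

\end{document}
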